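\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\M}{{\mathcal{M}}}
\DeclareMathOperator{\detr}{det}
\DeclareMathOperator{\rand}{rand}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\opt}{opt}

\begin{document}

\title{Metrical Task Systems with Two Requests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study metrical task systems in which every request is one of two cost functions known in advance. Bubeck and Rabani found the competitive ratio of this problem in uniform metric spaces and in a family of two-level trees. In both cases randomized algorithms gain nothing from the restriction. We determine the smallest and the largest ratio over all $n$-point metric spaces. In every space, two requests force a randomized ratio of $\Omega(\log n/\log\log\log n)$. This bound is tight: there are hierarchically separated trees with a matching algorithm for every pair of requests. Since unrestricted requests force $\Omega(\log n)$ in every space, limiting the number of requests can help randomized algorithms by an unbounded factor. For deterministic algorithms, two requests force $\Omega(\log n)$ in every space, which is also tight. In the hardest spaces, two requests already give the bounds of the unrestricted problem: a deterministic ratio arbitrarily close to $2n-1$, and a randomized ratio of $\Theta(\log^2 n)$.
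\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
In a metrical task system~\cite{BLS92}, an online algorithm moves among the $n$ points of a metric space. Each request puts a price on every point, and the algorithm pays for its movement and for the points at which it serves the requests. The extremal behavior of this model is known. The deterministic competitive ratio is $2n-1$ in every space~\cite{BLS92}. The randomized ratio is $\Theta(\log n)$ in the easiest spaces and $\Theta(\log^2 n)$ in the hardest ones~\cite{BCLL21,BCR23}.

These lower bounds use at least $n$ different requests, whereas applications often have very few. Power management, for instance, has two~\cite{ISG03}. Following Burley and Irani~\cite{BI97}, who considered a fixed set of requests, Bubeck and Rabani~\cite{BR20} took the number $m$ of distinct requests as a parameter. They showed that two requests force a randomized ratio of $\Omega(\log n)$ in uniform spaces, and a deterministic ratio of $\Omega(n)$ in certain two-level trees. They also studied requests with values in $\{0,\infty\}$. Gan, Sun and Umboh~\cite{GSU26} recently improved the bounds for that special case, and noted that for general cost functions nothing was known even on weighted stars.

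The arguments of~\cite{BR20} need a large uniform subspace, which many metric spaces lack. Their results suggest that two requests should force a randomized ratio of $\Omega(\log n)$ in every space, just as arbitrary requests do.

\paragraph{Our results.}
We show that this is false, and we find the correct universal bound, which is $\Theta(\log n/\log\log\log n)$. In particular, uniform spaces are not the easiest ones for randomized algorithms. For deterministic algorithms they are, up to a constant factor: the $\Omega(\log n)$ bound of~\cite{BR20} extends to every space. We also raise the worst-case lower bounds for two requests from $\Omega(n)$ to $2n-1-\varepsilon$ in the deterministic case, and from $\Omega(\log n)$ to $\Omega(\log^2 n)$ in the randomized case. All four bounds are optimal.

The triple logarithm has the following informal explanation. On a tree, an unrestricted adversary adds up the contributions of all the levels. To do so it plays in small parts of the tree at a time, and so it issues many requests that each accomplish little. When there are only two requests, we show that an algorithm can merge them online into a few large steps. The contributions of levels $g,\dots,2g$, counted from the bottom, still add up. Those of different such windows do not, as long as $g$ is below about $\log\log n$. There are about $\log\log\log n$ such windows.

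\section{Definitions and Results}

Let $\M=(X,d)$ be a metric space with $n$ points, called states. A request is a function $r\colon X\to\RR_+\cup\{\infty\}$ that is finite somewhere. Starting from $s_0$, an online algorithm answers the $t$-th request $\rho_t$ with a state $s_t$ and pays $d(s_{t-1},s_t)+\rho_t(s_t)$. It is $c$-competitive if on every sequence its expected cost is at most $c\cdot\opt$ plus a constant, where $\opt$ is the optimal offline cost. The best deterministic and randomized ratios are denoted by $c^{\detr}_{\M}$ and $c^{\rand}_{\M}$. As in~\cite{BR20}, $c^{\detr}_{\M,m}$ and $c^{\rand}_{\M,m}$ denote the suprema, over all sets of $m$ requests, of the best ratios for sequences drawn from that set.

These quantities are nondecreasing in $m$. They do not increase when we pass to a subspace, since the remaining states can be given cost $\infty$. Distorting the metric by a factor $\alpha$ changes them by a factor of at most $\alpha$. A hierarchically separated tree (HST) is a metric on the leaves of a rooted tree whose internal nodes carry labels that decrease by a factor of at least $2$ along each edge. The distance between two leaves is the label of their lowest common ancestor. Asymptotic statements refer to $n\to\infty$, and all implicit constants are absolute.

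We use the following known results.

\begin{theorem}[\cite{BLS92,BCLL21,BCR23}]\label{thm: known}
For every $\M$, $c^{\detr}_{\M}=2n-1$ and $\Omega(\log n)\le c^{\rand}_{\M}\le O(\log^2 n)$. For every HST, $c^{\rand}_{\M}=\Theta(\log n)$. For every $n$ there is an $n$-point space on which the randomized ratio is $\Omega(\log^2 n)$ even if each request is $\infty$ at one state and $0$ elsewhere.
\end{theorem}

\begin{theorem}[Bubeck and Rabani~\cite{BR20}]\label{thm: BR}
If $\M$ is uniform and $2\le m\le n$, then $c^{\detr}_{\M,m}=\Theta(m\log(en/m))$ and $c^{\rand}_{\M,2}=\Theta(\log n)$. There are two-level HSTs with $c^{\detr}_{\M,2}=\Theta(n)$.
\end{theorem}

\begin{theorem}[Bartal, Linial, Mendel and Naor~\cite{BLMN05}]\label{thm: ramsey}
Every $n$-point metric space has a subspace with at least $\sqrt n$ points that is within constant distortion of an ultrametric.
\end{theorem}

Our first theorem gives lower bounds with no assumption on the space.

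\begin{theorem}\label{thm: lower}
For every $n$-point metric space $\M$,
$$c^{\detr}_{\M,2}=\Omega(\log n)\qquad\text{and}\qquad c^{\rand}_{\M,2}=\Omega\left(\frac{\log n}{\log\log\log n}\right).$$
\end{theorem}

The deterministic bound is tight by Theorem~\ref{thm: BR}. The randomized bound is tight as well.

\begin{theorem}\label{thm: upper}
For every large $n$ there is an $n$-point HST $\M$ with
$$c^{\rand}_{\M,2}=O\left(\frac{\log n}{\log\log\log n}\right).$$
\end{theorem}

Thus the largest value of $c^{\rand}_{\M}/c^{\rand}_{\M,2}$ over $n$-point HSTs is $\Theta(\log\log\log n)$. Our last theorem, which is much simpler to prove, concerns the other extreme.

\begin{theorem}\label{thm: hard}
For all $n,m\ge2$, with suprema taken over $n$-point metric spaces,
$$\sup_{\M}c^{\detr}_{\M,m}=2n-1\qquad\text{and}\qquad \sup_{\M}c^{\rand}_{\M,m}=\Theta(\log^2 n).$$
The first supremum is approached by weighted stars.
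\end{theorem}

Table~\ref{tab: summary} collects the bounds.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|}
\hline
 & easiest space & uniform space~\cite{BR20} & hardest space (supremum)\\
\hline\hline
deterministic & $\Theta(\log n)$ & $\Theta(\log n)$ & $2n-1$\\
\hline
randomized & $\Theta(\log n/\log\log\log n)$ & $\Theta(\log n)$ & $\Theta(\log^2 n)$\\
\hline
\end{tabular}
\caption{Competitive ratios with two requests and $n$ states.}\label{tab: summary}
\end{table}

\section{Proofs}

We begin with the lower bounds. Fix a linear order on a set $Y\subseteq X$; it need not be related to the metric. In \emph{interval chasing}, the state space is $Y$, each request is a nonempty interval of the order, and the algorithm must move into that interval. A \emph{phase} is a procedure that issues a bounded number of intervals. The next lemma uses the two requests from~\cite[Lemma~10]{BR20}.

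\begin{lemma}\label{lm: intervals}
Suppose that in some random phase, from any starting state, every online algorithm pays at least $A$ in expectation and the expected offline cost is at most $B$. Then $c^{\rand}_{\M,2}\ge A/(2B)$. The same holds for $c^{\detr}_{\M,2}$ if the phase may adapt to a deterministic algorithm.
\end{lemma}

\begin{proof}
We may assume that $X=Y=\{x_1<\dots<x_n\}$. For a large integer $C$, put $r^0(x_i)=C^{i-n}$ and $r^1(x_i)=C^{1-i}$. A \emph{batch} for $I=\{x_p,\dots,x_q\}$ consists of $C^{n-q-1}$ copies of $r^0$ (none if $q=n$) and $C^{p-2}$ copies of $r^1$ (none if $p=1$). It charges at most $2/C$ to each state in $I$, and at least $1$ to every other state. Replace $I$ by $R$ batches, where $R$ is independent of $C$ and so large that serving all of them outside $I$ costs at least $2\diam(\M)$.

An algorithm for $r^0,r^1$ now gives an algorithm for interval chasing. Move to the first state of $I$ at which it serves one of these requests, or to any state of $I$ if there is no such state. By the triangle inequality and the choice of $R$, this at most doubles the cost. The offline cost grows by at most $2R/C$ per interval. Repeat the phase independently many times, and let $C\to\infty$.
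\end{proof}

Next we describe a random process on trees. It is a variant of the recursive adversaries of~\cite{BBM06,BCR23}, and Lemma~\ref{lm: online} uses the escape prices of~\cite{BCR23}. We give full proofs because we will need to correlate the coins and to charge the offline solution extra costs.

A \emph{game tree} is a rooted tree with $k\ge2$ leaves, in which nodes with one child are allowed. Every node $u$ has a label $D_u$, which is a power of $2$. The label of a child is at most half that of its parent, and exactly half if the child is a leaf. The leaves stand for disjoint sets of states. The distance between states of different leaves is the label of their lowest common ancestor.

A \emph{round} of a leaf is a single \emph{hit} on that leaf. A round of an internal node $u$ starts by tossing a coin for each child $v$. On heads, $v$ is \emph{active} and plays $2D_u/D_v$ consecutive rounds of its own. Different children may play one after another or simultaneously. The \emph{past} of a round consists of all random choices made before it starts, including the coins of the rounds that contain it.

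\begin{lemma}\label{lm: online}
Suppose that each coin is fair given the past of its round. Suppose also that a hit on a leaf $x$ forces an algorithm in $x$, with probability at least $\frac12$ given the past, either to leave $x$ or to move a distance of at least $D_x$. Then every online algorithm pays at least $D_{\rm root}/4$ in expectation per round of the root.
\end{lemma}

\begin{proof}
Consider a round of $u$ that starts with the algorithm in $u$. Let $Z_u$ be the distance it travels in this round before it first leaves $u$, plus a penalty of $D_u$ if it leaves. We show by induction that $\EE[Z_u\mid\text{past}]\ge D_u/4$. For leaves this follows from the hypothesis.

Let $v$ be the child of $u$ that contains the algorithm when the round starts, and condition on $v$ being active. Let $\pi$ be the probability that the algorithm leaves $v$ during the round of $u$. Sum $Z_v$ over the rounds of $v$ that start before it first leaves $v$. By induction the sum has expectation at least $(1-\pi)(2D_u/D_v)(D_v/4)$. It includes at most one penalty $D_v$, and only if the algorithm leaves $v$. That move contributes $D_u$ to $Z_u$, either as distance or as penalty. So the conditional expectation of $Z_u$ is at least
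$$(1-\pi)D_u/2+\pi(D_u-D_v)\ge D_u/2.$$
The claim follows because $v$ is active with probability $\frac12$. At the root there is never a penalty.
\end{proof}

An offline \emph{walk} occupies one leaf at a time, starting at a leaf of its choice. It may move between different children of $u$ only when no round of $u$ is in progress, and it pays $D_u$ for such a move. It pays $D_x$ for each hit on its current leaf $x$. Finally, it pays a \emph{toll} $\varepsilon_iD_u$ for each round of a depth-$i$ node $u$ that it spends in $u$.

\begin{lemma}\label{lm: offline}
If all coins are fair and independent, and $\sum_i\varepsilon_i\le1/(1+\ln k)$, then the best walk for $N$ rounds of the root has expected cost $O(ND_{\rm root}/\log k)$.
\end{lemma}

\begin{proof}
Let $E_u(N)$ be the expected cost of the best walk for $N$ rounds of $u$ in the subtree of $u$. Since the start is free, $E_u$ is superadditive. Hence $E_u(N)\le g_uND_u$ for every $N$, where $g_u=\lim_N E_u(N)/(ND_u)$. Let $c=10^{-4}$ and $\psi(t)=1+c\ln t$, and write $|u|$ for the number of leaves below $u$. We prove by induction that
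$$g_u\le\frac{\lambda_u}{\psi(|u|)},\qquad\text{where }\lambda_u=\prod_{i\ge{\rm depth}(u)}\bigl(1+\varepsilon_i\psi(k)\bigr)\le e.$$
This is clear for leaves. For an internal node $u$, scale so that $D_u=1$, and let $\lambda$ be the common value of $\lambda_v$ over its children. The toll of $u$ is covered by the factor $\lambda_u/\lambda$, so we ignore it.

For a set $A$ of children, define the rate $g_A$ per round of $u$ in the same way, using walks confined to $A$. We show that $g_A\le\lambda/\psi(|A|)$, adding children in decreasing order of size. A single child $v$ plays $1/D_v$ rounds on average, so the bound holds for it. Now add a child $B$ to $A$. Put $a=1/\psi(|A|)$ and $b=1/\psi(|B|)$, so that $a\le b\le1$. Condition on the coins $\xi_1,\xi_2,\ldots\in\{0,1\}$ that activate $B$. Over any stretch of rounds determined by these coins, the best walk in $A$ costs at most $\lambda\sum_t a$ in expectation, and the best walk in $B$ costs at most $\lambda\sum_t2b\xi_t$.

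Cut time into excursions as follows. The sum $S$ of the increments $a-2b\xi_t$ starts at $0$, and the excursion ends when $S$ leaves $(-1,3)$. If it ends with $S\ge3$, the walk spends that excursion in $B$. It spends all other rounds in $A$. After paying for two moves, each excursion in $B$ saves at least $\lambda$. By the renewal theorem,
$$g_{A\cup B}\le\lambda\,(a-P/\EE\tau),$$
where $\tau$ is the length of an excursion and $P$ is the probability that it ends with $S\ge3$.

The sum stays in $[-3,4]$. Its increments have mean $a-b\le0$ and variance $b^2$, so $(S-4)^2$ grows by at least $b^2$ per step in expectation. Hence $\EE\tau\le49/b^2\le49/a^2$. Let $\theta=1+2(1/a-1/b)$. Since $\theta ab\ge2(b-a)$, the inequality $\ln\cosh y\ge y^2/(2+y)$ for $y\ge0$ gives $e^{\theta(a-b)}\cosh(\theta b)\ge1$. So $e^{\theta S}$ is a submartingale, and optional stopping gives $1\le Pe^{4\theta}+e^{-\theta}$. Therefore
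$$\frac{P}{\EE\tau}\ge\frac{(1-e^{-1})e^{-4}}{49}\,a^2\left(\frac{|B|}{|A|}\right)^{8c}\ge ca^2\frac{|B|}{|A|}\ge a-\frac1{\psi(|A|+|B|)},$$
which completes the induction.
\end{proof}

We will implement this process with intervals in three kinds of HSTs. The first two are deep trees and trees with many close pairs.

\begin{lemma}\label{lm: sparse}
Let $\M$ be an $n$-point HST whose labels are powers of $2$ and whose internal nodes have at least two children. Then $c^{\rand}_{\M,2}=\Omega(\log n)$ in each of the following cases.
\begin{enumerate}
\item[(i)] Some node has depth at least $n^{1/4}$.
\item[(ii)] There are $k\ge n^{1/5}$ nodes $u_1,\dots,u_k$ of the same depth $h$, and each $u_i$ contains distinct states $x_i,x_i'$ whose distance is at most $1/\ln^2n$ times the label of the parent of $u_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases a phase consists of $\lceil\ln k\rceil$ rounds of the root of a game tree with $k\ge n^{1/5}$ leaves. The coins are independent, and children play one after another from left to right. A hit is an interval that avoids the leaf being hit. By Lemmas~\ref{lm: intervals} and~\ref{lm: online}, it suffices to serve a phase offline at expected cost $O(D_{\rm root})$. Reaching the first state costs at most $D_{\rm root}$.

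(i) Take every $\lceil\log_2n\rceil$-th node of a long path, and a leaf that branches off at each of them. This gives $k=\lceil n^{1/5}\rceil$ states with $d(x_i,x_j)=D_{\max(i,j)}$ for $i\ne j$, where $D_{j+1}\ge nD_j$. They are the leaves of the game tree. Order them as
$$x_1,x_3,x_5,\dots,x_6,x_4,x_2.$$
A hit on $x_j$ requests the states to its right if $j$ is odd, and the states to its left if $j$ is even. It excludes exactly those $x_i$ with $i\le j$ and $i\equiv j\pmod2$.

Follow the walk of Lemma~\ref{lm: offline} with no tolls. When its state $x_i$ is excluded, step to whichever of $x_1,x_2$ is allowed and return. If $i=j$, this costs four times what the walk pays. If $i<j$, it costs at most $2D_j/n$. A round of the root has $2D_k/D_j$ hits on $x_j$ in expectation, for $j\ge3$. So detours of the second kind cost at most $4kD_k/n$ per round, which is negligible.

(ii) The leaves of the game tree are the pairs $\{x_i,x_i'\}$, numbered from left to right. Its internal nodes are the nodes of $\M$ that contain at least two pairs. Order the states as $x_1,\dots,x_k,x_1',\dots,x_k'$. A hit on pair $j$ requests the states strictly between $x_j$ and $x_j'$. It allows $x_i$ for $i>j$, and $x_i'$ for $i<j$.

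Again follow the walk. When its pair is hit, step to a nearest other pair and return, at four times the cost of the hit. We must also pay for switching within the current pair. The first switch after arriving at the pair, or after a hit on it, is charged to that event. Any other switch is caused by two consecutive hits on opposite sides of the pair. Their lowest common ancestor $u$ contains the pair, and we charge the switch to the round of $u$ that contains the second hit.

During a round of $u$ the walk stays in one child $v$, and the hits pass through the children from left to right. So the round is charged at most three times: at its first hit, when the hits reach or pass $v$, and when they leave $v$. If $u$ has depth $i<h$, a switch costs at most $2^{i+1-h}D_u/\ln^2n$. The tolls $\varepsilon_i=3\cdot2^{i+1-h}/\ln^2n$, for $i<h$, therefore pay for all these switches. They sum to at most $6/\ln^2n$, so Lemma~\ref{lm: offline} applies.
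\end{proof}

In the third kind of tree there are no close pairs, and frequent switching is too expensive. Instead we use large clusters, which we call \emph{cells}. By its choice of a state in a cell, the offline solution prepares for many future requests at once.

\begin{lemma}\label{lm: menu}
Consider disjoint cells with at least $2Ta^s$ states each, where $a\ge2$. For each of $T$ steps, fix a menu of $a$ sets of cells. Divide the steps into blocks of $s$ consecutive steps, the last possibly shorter. There is a linear order on a subset of the states, and an online rule that turns a choice from each menu into an interval, such that:
\begin{enumerate}
\item[(a)] each interval avoids the cells chosen at its step;
\item[(b)] if a cell is not chosen in the first $t$ steps of a block, then one of its states lies in all of the first $t$ intervals of that block.
\end{enumerate}
\end{lemma}

\begin{proof}
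The sequences of choices within a block form an $a$-ary tree with at most $2a^s$ nodes. At each node $z$, place a fresh state from every cell that is not chosen on the path to $z$. Order the states block by block, and within a block by a preorder traversal. When the choices lead to $z$, request the states placed in the subtree of $z$. They form an interval that satisfies (a). For (b), use the state placed at the node reached after $t$ steps.
\end{proof}

\begin{lemma}\label{lm: dense}
Suppose that $\M$ contains an HST with levels $0,\dots,h$, where $h=O(\log\ell)$, of the following form. The nodes of level $0$ are cells of diameter at most $1$, with at least $e^\ell$ states each. A node of level $i\ge1$ has label $2^i$ and $b_i$ children, and $\ell\le\sum_i\ln b_i\le2\ell$. Then, for large $\ell$,
$$c^{\detr}_{\M,2}=\Omega(\ell)\qquad\text{and}\qquad c^{\rand}_{\M,2}=\Omega(\ell/\log\log\ell).$$
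\end{lemma}

\begin{proof}
\emph{Deterministic algorithms.} Since $\sum_g1/(2g^2)<1$, some level $g$ has $\ln b_g\ge\ell/(2g^2)$. Take $b=b_g$ cells at mutual distance $2^g$. Put $a=2g^2$, $T=\lfloor\ell/4\rfloor$ and $s=\lfloor\ell/(2\ln a)\rfloor$. For each step, form a menu by placing every cell independently in one of $a$ uniformly random classes.

For a fixed sequence of choices, a given cell is never chosen with probability $(1-1/a)^T\ge e^{-2T/a}\ge b^{-1/2}$. So the probability that some sequence of choices covers all cells is at most $a^Te^{-\sqrt b}$. This is less than $1$, because $b\ge e^{\ell/(2h^2)}$. Fix menus for which some cell is always missed, and apply Lemma~\ref{lm: menu}. At each step the adversary chooses the class of the algorithm's cell, so the algorithm pays at least $T2^g$. The offline solution goes to a missed cell and moves inside it once per block. It pays at most $2^g+\lceil T/s\rceil=O(2^g)$, and Lemma~\ref{lm: intervals} gives the bound.

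\emph{Randomized algorithms.} Partition the levels $1,\dots,h$ into $O(\log\log\ell)$ windows, each contained in a range $[g,3g/2]$. One window has weight $\ell'=\sum\ln b_i=\Omega(\ell/\log\log\ell)$. We prove a lower bound of $\Omega(\ell')$. If a single level has weight at least $\ell'/4$, Theorem~\ref{thm: BR} applies to a uniform subspace. Otherwise, split the window into a lower and an upper part, each of weight at least $\ell'/4$. The lower part contains a level $i\ge2$ with $\ln b_i\ge\ell'/(4i)$. Let $j$ be the top level of the window, and let $t=j-i\le i/2$.

The game tree consists of a node of level $j$ and its descendants down to level $i$. It has $k\ge e^{\ell'/4}$ leaves. Let $s=\lfloor\ell'/(4i)\rfloor$. In each leaf $x$, choose cells $U_{x,y}$, for $y\in\{0,1\}^s$, at mutual distance $2^i$. A phase consists of $N=\lceil\ell'\rceil$ rounds of the root, with children playing simultaneously. Each active child plays four rounds. So a round of a node at height $q$ in the game tree fills a \emph{$q$-slot}, meaning an aligned run of $4^q$ steps, and a phase has $T=N4^t$ steps.

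At the start of each $q$-slot, $1\le q\le t$, we draw a single fair bit $\sigma$. In this slot the coin of a node $v$ of height $q-1$ is $\sigma\oplus z$, where $z$ is a predetermined bit depending on $v$ and the slot. If the bits $z$ are chosen independently at random, all coins are independent. By Lemma~\ref{lm: offline} and averaging, we can fix them so that the best walk, with no tolls, has expected cost $O(2^j)$ per phase. Each coin remains fair given the past of its round.

At the $p$-th step of a block we draw another fair bit $\beta_p$. We then choose all cells $U_{x,y}$ such that $x$ is hit at this step and $y_p\ne\beta_p$. This set is determined by $\beta_p$ and the bits of the $t$ current slots, so it comes from a menu of size $a=2^{t+1}$. We have $a^s\le e^{\ell'/4}\le e^{\ell/2}$ and $T=\ell^{O(1)}$, so Lemma~\ref{lm: menu} applies. Write $\beta\in\{0,1\}^s$ for the bits of the block, padded if the block is short. The cells $U_{x,\beta}$ are not chosen in this block, so the intervals are nonempty. An algorithm in a leaf that is hit must leave its cell with probability at least $\frac12$. By Lemma~\ref{lm: online}, it pays at least $N2^j/4$ per phase in expectation.

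The offline solution follows the walk. Whenever it enters a leaf $x$, it goes to $U_{x,\beta}$. At the start of a block, if the walk will be hit in this block before leaving its current leaf $x$, the solution also goes to $U_{x,\beta}$; the cost $2^i$ is charged to that hit. Otherwise it keeps its cell. In every case its cell is not chosen between the start of the block and the end of its stay in this block. By Lemma~\ref{lm: menu}(b), one state serves that whole stay. The only remaining cost is at most $1$ per block, and the number of blocks is
$$\lceil T/s\rceil=O(i4^t)=O(i2^{i/2}2^t)=O(2^j).$$
The expected offline cost is thus $O(2^j)$, and Lemma~\ref{lm: intervals} completes the proof.
\end{proof}

\begin{proofof}{Theorem~\ref{thm: lower}}
Apply Theorem~\ref{thm: ramsey} and round the distances up to powers of $2$. We may thus assume that $\M$ is an HST as in Lemma~\ref{lm: sparse}. By part (i) of that lemma, we may assume that its depth is less than $n^{1/4}$. For a state $x$, let $w(x)$ be the distance to its nearest neighbor, and let $u(x)$ be its highest ancestor with label at most $w(x)\ln^2n$. If there are at least $\sqrt n$ distinct nodes $u(x)$, then at least $n^{1/5}$ of them have the same depth, and part (ii) applies.

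Otherwise, at least $\sqrt n$ states have the same $u(x)$. Their mutual distances differ by a factor of at most $\ln^2n$. They therefore form a tree with $O(\log\log n)$ levels whose labels double from one level to the next, if we allow nodes with one child. Process the levels from the bottom up. At each level, delete subtrees to round every number of children down to a power of $2$, and keep only the nodes with the value that accounts for the most leaves. This loses a factor of $O(\log n)$ per level. We obtain a tree with $e^{3\ell}\ge n^{1/3}$ leaves in which all nodes of level $i$ have the same number $b_i$ of children.

If some $\ln b_i$ is at least $\ell$, apply Theorem~\ref{thm: BR} to a uniform subspace. Otherwise, take as cells the nodes of the lowest level whose subtrees have at least $e^\ell$ leaves. They have at most $e^{2\ell}$ leaves each, so after scaling Lemma~\ref{lm: dense} applies.
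\end{proofof}

We turn to the upper bound. Let $K$ be a large integer, and put
$$H=4^K,\qquad J=\lceil\log_2K\rceil,\qquad\gamma=2^J.$$
The HST $\M_K$ has its leaves at level $J$ and its root at level $K$. A node of level $j>J$ has label $2^j$ and $b_j=\lfloor e^{H/j}\rfloor$ children. The smallest distance is $2\gamma$, and the number of leaves $n_K$ satisfies
\begin{equation}\label{eq: size}
\ln n_K=\Theta(H\log K).
\end{equation}
We will give an $O(H)$-competitive algorithm. The factor $\log K$ is saved by the following inequality, in which the trivial bound on the left-hand side is $N_K\sum_j1/j$.

\begin{lemma}\label{lm: martingale}
Let $N_K,N_{K-1},\dots,N_J$ be a nonnegative supermartingale in this order, where $N_K$ is a constant and $J\ge1$. Then
$$\sum_{j=J+1}^K\EE\min\left\{2^j,\frac{(N_j-N_{j-1})_+}{j}\right\}\le7(N_K+4).$$
\end{lemma}

\begin{proof}
After adding $4$ to every $N_j$, we may assume that $N_j\ge4$ and prove the bound $7N_K$. For $x\ge1$ define
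$$\varphi_j(x)=\int_1^x\left(1-\sqrt{\frac{\ln t}{2j}}\right)_+dt.$$
These functions are concave and nondecreasing, and $0\le\varphi_{j-1}(x)\le\varphi_j(x)\le x$. For $x,y\ge4$ and $j\ge2$, the quantities
$$\alpha=\varphi_j(x)-\varphi_{j-1}(x),\qquad \beta=\varphi_{j-1}(x)+\varphi_{j-1}'(x)(y-x)-\varphi_{j-1}(y)$$
are therefore nonnegative. We claim that
\begin{equation}\label{eq: step}
\min\{2^j,(x-y)_+/j\}\le4(\alpha+\beta)+(2/e)^jx.
\end{equation}
This is clear if $y\ge x$ or $x\ge e^j$, so assume $y<x<e^j$. Then neither integrand is truncated on $[1,x]$. Integrating only over $[x/2,x]$, where $\ln t\ge\frac12\ln x$, gives
$$\alpha\ge\frac x2\cdot\frac{\sqrt{\ln x}}2\left(\frac1{\sqrt{j-1}}-\frac1{\sqrt j}\right)\ge\frac{x\sqrt{\ln x}}{8j^{3/2}}.$$
On $[y,x]$ we have $-\varphi_{j-1}''\ge1/(3x\sqrt{j\ln x})$, so $\beta\ge(x-y)^2/(6x\sqrt{j\ln x})$. Hence $\alpha+\beta\ge2\sqrt{\alpha\beta}\ge(x-y)/(4j)$, which proves~\eqref{eq: step}.

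Apply~\eqref{eq: step} with $x=N_j$ and $y=N_{j-1}$. By the supermartingale property, $\EE(\alpha+\beta)\le\EE\varphi_j(N_j)-\EE\varphi_{j-1}(N_{j-1})$ and $\EE N_j\le N_K$. Summing over $j$ gives at most $4N_K+N_K\sum_{j\ge2}(2/e)^j\le7N_K$.
\end{proof}

Our potential is a nested soft minimum, which is the dual form of conditional entropy regularization (see Coester and Lee~\cite{CL19}). Let $\eta_j=4H/(j2^j)$. For $W\colon X\to\RR\cup\{\infty\}$, put $F_x(W)=W(x)$ at each leaf $x$. At a node $u$ of level $j>J$, put
$$e^{-\eta_jF_u(W)}=\frac1{b_j}\sum_{v\text{ child of }u}e^{-\eta_jF_v(W)}.$$
Write $F=F_{\rm root}$. Each $F_u$ is monotone in $W$ and commutes with adding a constant. Since $(\ln b_i)/\eta_i\le2^{i-2}$, a node $u$ of level $j$ satisfies
\begin{equation}\label{eq: softmin}
\min_{x\in u}W(x)\le F_u(W)\le\min_{x\in u}W(x)+2^{j-1}.
\end{equation}
Since $\eta_j$ decreases with $j$, the map $t\mapsto t^{\eta_j/\eta_{j-1}}$ is subadditive. Induction on the level then gives $e^{-\eta_jF_u(\min_iW_i)}\le\sum_ie^{-\eta_jF_u(W_i)}$, and so
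\begin{equation}\label{eq: min}
F(\min\{W_1,\dots,W_q\})\ge\min_iF(W_i)-(\ln q)/\eta_K.
\end{equation}

Fix a finite-valued $W$. For $S\subseteq X$, let $W^S$ equal $W$ on $S$ and $\infty$ elsewhere, and let
$$f(S)=F(W^S)-F(W).$$
Thus $f(X)=0$, $f(\emptyset)=\infty$, and $f$ grows as $S$ shrinks. For $S\ne\emptyset$, define a distribution $p_S$ on $S$ by descending from the root. At a node $u$ of level $j$, choose the child $v$ with probability
$$p_S(v\mid u)=b_j^{-1}\exp\bigl(-\eta_j(F_v(W^S)-F_u(W^S))\bigr).$$

\begin{lemma}\label{lm: move}
If $\emptyset\ne S'\subseteq S$, then the transportation distance between $p_S$ and $p_{S'}$ is at most $28\bigl(H(f(S')-f(S))+1\bigr)$.
\end{lemma}

\begin{proof}
Let $u_K,\dots,u_J$ be the random descent that defines $p_{S'}$. For a node $u$ that meets $S'$, put $\Delta_u=F_u(W^{S'})-F_u(W^S)\ge0$. If $u$ has level $j$ and its child $v$ meets $S'$, then
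$$p_S(v\mid u)/p_{S'}(v\mid u)=e^{\eta_j(\Delta_v-\Delta_u)}.$$
Under $p_{S'}(\cdot\mid u)$ this ratio has mean at most $1$. By Jensen's inequality, $N_j=4H\Delta_{u_j}$ is a supermartingale. The total variation distance between the two conditional distributions at $u$ is
$$\EE_v\bigl(1-e^{-\eta_j(\Delta_u-\Delta_v)}\bigr)_+\le\EE_v\min\{1,\eta_j(\Delta_u-\Delta_v)_+\},\qquad v\sim p_{S'}(\cdot\mid u).$$
Couple the two descents optimally at each node until they separate. They both reach $u$ with probability at most $p_{S'}(u)$, and separating there costs $2^j$. Since $2^j\eta_j=4H/j$, the expected cost is at most the sum in Lemma~\ref{lm: martingale}, with $N_K=4H(f(S')-f(S))$.
\end{proof}

Because of the additive term in Lemma~\ref{lm: move}, we can afford only a few changes of distribution. The next lemma provides this, and it is the step that relies on there being two requests. Fix two linear orders on $X$. Let $S(a,b)$ be the set left after deleting the first $a$ states of the first order and the first $b$ states of the second. Abbreviate $f(a,b)=f(S(a,b))$, and let
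$$G=\{(a,b)\in\{0,\dots,n_K\}^2:\ f(a,b)\le\gamma\}.$$
We compare pairs coordinatewise.

\begin{lemma}\label{lm: batch}
Given online a nondecreasing sequence of pairs $\tau\in G$, a randomized algorithm can stay in $S(\tau)$ with expected total movement $O(H\gamma)$.
\end{lemma}

\begin{proof}
The algorithm always has distribution $p_{S(V)}$ for some $V\in G$ with $V\ge\tau$. It passes from one distribution to the next by an optimal coupling. It first moves to $p_X$, at cost at most $2^K$.

We divide the sequence into stages. Each stage has a \emph{base} $\tau_0=(a_0,b_0)$, which is $(0,0)$ for the first stage. Let $G_0=\{\tau\in G:\tau\ge\tau_0\}$. Choose $(A,B)\in G_0$ so that at least half of $G_0$ has first coordinate at most $A$, and at least half has second coordinate at most $B$. Such a pair exists, because each condition fails for fewer than half of the pairs in $G_0$; this is the argument of~\cite[Lemma~8]{BR20}. The first input pair that is not at most $(A,B)$ starts the next stage and is its base. Each stage at least halves $G_0$, so there are $O(\log n_K)$ stages.

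For a \emph{budget} $\Delta$, let $P_\Delta=(A,b')$, where $b'$ is the largest integer in $[b_0,B]$ with $f(A,b')\le f(\tau_0)+\Delta$. Define $Q_\Delta=(a',B)$ symmetrically. Consider the list
$$P_{1/H},\ Q_{1/H},\ P_{2/H},\ Q_{2/H},\ P_{4/H},\ Q_{4/H},\ \dots,$$
omitting entries that do not exist. During the stage, $V$ is the first entry that is at least the current input pair. There is one, since the entries eventually equal $(A,B)$. The algorithm only advances in the list. By Lemma~\ref{lm: move}, the distribution of an entry with budget $\Delta$ is within distance $56H\Delta$ of $p_{S(\tau_0)}$. If $\Delta^*$ is the last budget used, the stage therefore costs $O(H\Delta^*)$, even if we start and finish it at $p_{S(\tau_0)}$.

Let $(a,b)$ be the last input pair of the stage. If $\Delta^*>1/H$, then neither entry with budget $\Delta^*/2$ is at least $(a,b)$, so
$$\min\{f(A,b),f(a,B)\}>f(\tau_0)+\Delta^*/2.$$
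The next base $\tau_1$ is at least one of $(A,b)$ and $(a,B)$. Hence $\Delta^*\le1/H+2(f(\tau_1)-f(\tau_0))$. The stage, together with the move from $p_{S(\tau_0)}$ to $p_{S(\tau_1)}$, thus costs $O(H(f(\tau_1)-f(\tau_0))+1)$. In the last stage, $f(A,b)\le\gamma$ gives $\Delta^*\le1/H+2\gamma$. The sum over the stages telescopes, and the total cost is $O(2^K+H\gamma+\log n_K)$. This is $O(H\gamma)$, by~\eqref{eq: size} and $\gamma\ge K$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm: upper}}
Fix two requests on $\M_K$. Subtracting a constant from a request lowers all costs equally, so we may assume that each request vanishes somewhere. Each request orders the states by decreasing cost.

The algorithm works in epochs and keeps a function $W$, initially $0$, that changes only between epochs. A state \emph{dies} once the copies of one of the two requests in the current epoch have charged it at least $\gamma$ in total. The set $S$ of living states, counting the current request, has the form $S(a,b)$ with $(a,b)$ nondecreasing. While $f(S)\le\gamma$, the algorithm follows Lemma~\ref{lm: batch}. The request that makes $f(S)>\gamma$ ends the epoch, and it is served at a state where it costs nothing.

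Each stay at a living state incurs a service cost of less than $2\gamma$, and each move costs at least $2\gamma$. So the service cost of an epoch exceeds its movement cost by at most $2\gamma$. The expected cost of an epoch is therefore $O(H\gamma)$.

At the end of the epoch, replace $W$ by
$$W'(x)=\min\Bigl\{W^S(x),\ \ W(x)+\gamma,\ \ \min_{J<j\le K}\bigl(2^j+\min_{y\in u_j(x)}W(y)\bigr)\Bigr\},$$
where $u_j(x)$ is the ancestor of $x$ at level $j$. By induction, $W'(x)$ is a lower bound on the cost of serving all requests so far and ending at $x$. Indeed, a solution that begins the epoch at $y\ne x$ pays at least $d(y,x)$ in it. A solution that begins and ends the epoch at the same dead state pays at least $\gamma$, whether or not it moves.

The function $W'$ is the minimum of at most $K+1$ functions, and we claim that $F$ is at least $F(W)+\gamma$ on each of them. This is clear for the first two. By~\eqref{eq: softmin}, the function with index $j$ is at least $F_{u_j(x)}(W)+2^{j-1}$. The claim follows, since $F$ takes the same value on $x\mapsto F_{u_j(x)}(W)$ as on $W$, and $2^{j-1}\ge\gamma$. By~\eqref{eq: min},
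$$F(W')\ge F(W)+\gamma-\ln(K+1)/\eta_K\ge F(W)+\gamma/2.$$
By~\eqref{eq: softmin} we always have $F(W)\le\opt+2^K$. So there are at most $2(\opt+2^K)/\gamma+1$ epochs, and the algorithm is $O(H)$-competitive.

Given $n$, take the least $K$ with $n_K\ge n$, and any $n$ leaves of $\M_K$. By~\eqref{eq: size}, $\log n=\Theta(4^K\log K)$. Hence $K=\Theta(\log\log n)$ and $H=\Theta(\log n/\log\log\log n)$.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm: hard}}
The upper bounds follow from Theorem~\ref{thm: known}, and it suffices to prove the lower bounds for $m=2$.

For the deterministic bound, let $Q$ be large and take the weighted star on $\{1,\dots,n\}$ with $d(i,j)=Q^i+Q^j$. The odd request costs $Q^{-i}$ at each odd state $i$ and nothing at even states. The even request is defined in the same way. The adversary always issues the request whose parity is that of the algorithm's state $j$.

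We use the standard averaging over $2n-1$ offline solutions (see~\cite{BLS92,MMS90}). One solution is assigned to $j$, and two are assigned to every other state. After a request on which the algorithm moves from $j$ to $j'$, one solution is reassigned from $j'$ to $j$. Reassignments cost exactly as much as the algorithm's movement. Each solution serves requests at its assigned state $i$, with one exception. If $i<j$ and $i\equiv j\pmod2$, it waits at whichever of $1,2$ has the other parity, for as long as the algorithm stays at $j$.

Such a detour occurs only if $j\ge3$ and costs at most $4Q^{j-1}$, whereas the algorithm pays at least $Q^j$ whenever it enters $j$. The total service cost of the solutions for one request is at most $(1+2n/Q)Q^{-j}$. On that request the algorithm either pays $Q^{-j}$ or moves a distance of at least $Q$. So the solutions together pay at most $1+O(n/Q)$ times the algorithm's cost, plus a constant. The algorithm's cost is unbounded, and hence its ratio is at least $(2n-1)/(1+O(n/Q))$. Let $Q\to\infty$.

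For the randomized bound, take the hard space of Theorem~\ref{thm: known} on $k=\lfloor n/2\rfloor$ points $x_1,\dots,x_k$, where each request forbids one point. Let $D$ be its diameter, and let $c=\Omega(\log^2k)$ be smaller than its competitive ratio. By compactness, there is a $T$ such that no randomized algorithm pays at most $c\cdot\opt+(2c+1)D$ on all sequences of length at most $T$. The minimax theorem then gives a distribution on these sequences on which every algorithm, from any starting point, pays at least $c(\EE\opt+2D)$ in expectation.

Add twins $x_i'$, with $d(x_i',x_j')=d(x_i,x_j)$ and $d(x_i,x_j')=d(x_i,x_j)+D/T$, and add one more point if $n$ is odd. As in Lemma~\ref{lm: sparse}(ii), replace the request that forbids $x_j$ by the interval strictly between $x_j$ and $x_j'$ in the order $x_1,\dots,x_k,x_1',\dots,x_k'$. Identifying twins shows that the online lower bound persists. The offline solution pays at most $D$ for its starting point and at most $D$ for switching between twins. By Lemma~\ref{lm: intervals}, $c^{\rand}_{\M,2}\ge c/2$.
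\end{proofof}

\section{Discussion}

\paragraph{More requests.}
The lower bounds of Theorem~\ref{thm: lower} hold for every $m\ge2$, and Theorem~\ref{thm: hard} is tight for every such $m$. We have proved Theorem~\ref{thm: upper} only for $m=2$. Its proof uses the fact that each side of a rectangle is totally ordered, so that for each budget a single entry covers the whole affordable part of a side. The faces of a box in three dimensions do not have this property. We do not know the least $m=m(n)$ that forces a randomized ratio of $\Omega(\log n)$ in every space, beyond the fact that it exceeds $2$.

\paragraph{Open problems.}
Does the deterministic lower bound $\Omega(m\log(en/m))$ of~\cite{BR20} hold in every metric space when $m$ grows with $n$? How large can $c^{\rand}_{\M}/c^{\rand}_{\M,2}$ be in a general metric space? Our results show that the answer on HSTs is $\Theta(\log\log\log n)$, but in general they leave a gap of a factor of $\log n$.

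\end{document}
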